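# Computing a hypercactus without flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=(V,E)$ be a capacitated hypergraph with $n=|V|$ and $p=\sum_{e\in E}|e|$. Chekuri and Xu proved that a hypercactus representing all minimum cuts of $H$ can be computed deterministically in $O(np+n^2\log n)$ time and $O(p)$ space. We give a short, self-contained proof of this theorem and of its faster uncapacitated versions. It rests on two observations.

- In a tight ordering, a minimum cut that separates the last two vertices cuts exactly one edge of a tree defined by the ordering. Graph search can therefore replace maximum flow and cut enumeration.
- If a pair of vertices is a minimum cut, or is crossed by none, then its contraction can be undone in the representation by evaluating two cuts. This replaces the theory of canonical decompositions, and it also proves that the hypercactus exists.

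## 1 Introduction

A *cut* of a hypergraph $H=(V,E)$ is a non-empty proper subset $X$ of $V$. Let $\delta(X)$ be the set of edges that meet both $X$ and $V-X$, and let $c(X)$ be their total capacity. The least value of $c(X)$ is denoted by $\lambda=\lambda(H)$, and a cut that attains it is a *mincut*.

A hypergraph can have exponentially many mincuts, but a structure of size $O(n)$ describes them all. For graphs this is the cactus of Dinitz, Karzanov and Lomonosov [6]. For hypergraphs it is the hypercactus of Cheng [3] and of Fleiner and Jordán [8]. The main theorem of Chekuri and Xu says that it can be built as quickly as the vertex ordering algorithms find a single mincut.

**Theorem 1.1 (Chekuri and Xu [2]).** *A hypercactus representation of a capacitated hypergraph can be computed deterministically in $O(np+n^2\log n)$ time and $O(p)$ space. For an uncapacitated hypergraph it can be computed in $O(np)$ time, and also in $O(p+\lambda n^2)$ time, in the same space.*

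Their proof has two parts. The first builds an oracle that returns either a non-trivial mincut or a pair of vertices that no such cut separates. The oracle computes a maximum flow by the method of Arikati and Mehlhorn [1], lifts it to an auxiliary digraph, and runs the cut enumeration algorithm of Provan and Shier [16].

The second part uses the oracle to find a prime decomposition, glues this into the canonical decomposition, and converts the result into a hypercactus. Its correctness depends on the structure theorems of Cunningham and Edmonds [5], Cunningham [4] and Cheng [3].

### 1.1 Overview of Results

We prove Theorem 1.1 without these tools. The only facts we take for granted are the submodularity of $c$ and the running time of Fibonacci heaps.

**Finding safe pairs:** Call a cut *safe* if it is a mincut or is crossed by no mincut. We examine the case of equality in the Stoer–Wagner argument [17], and deduce that one vertex ordering and two searches find a non-trivial safe cut. A short recursion then contracts the hypergraph one safe pair at a time (Sections 4.1 and 4.2).

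**All mincuts and hypercactus:** We undo the contractions while maintaining a tree that displays all mincuts. Each step evaluates two cuts and changes the tree at one node. The hypercactus is read off from the final tree (Sections 4.3 and 4.4).

**Sparsification:** The bound $O(p+\lambda n^2)$ also needs the sparsification theorem of [2]. We prove it with one telescoping sum (Section 3). The $(2+\varepsilon)$-approximation algorithm in [2] is a separate result, which we do not treat.

### 1.2 Other Related Work

The closest work is [2], from which we keep three ideas: using the tight ordering of Mak and Wong [12], looking at the last two vertices of each edge, and either descending into a mincut or contracting a pair that is later restored. The tree in Lemma 4.1 is the analogue of the first forest in the Nagamochi–Ibaraki decomposition [13, 14]. For uncapacitated graphs, part (ii) of that lemma follows easily from their work. The trees in Section 4.3 are variants of decomposition trees [5] and PC-trees [11]. Our contribution is the flow-free oracle and the two-test update rule.

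For graphs, Nagamochi, Nakamura and Ishii [15] had obtained the capacitated bounds of Theorem 1.1 earlier, and Fleiner and Frank [7] gave a short inductive proof that the cactus exists. He, Huang and Saranurak [10] compute a hypercactus in almost-linear time by a Monte Carlo algorithm based on maximum flows. They too merge representations without forming the canonical decomposition. Recently Xu [18] extended the approach of [2] to symmetric submodular functions. That extension supplies a new flow-based representation of the minimum $s$-$t$ cuts and retains the decomposition algorithm of [2].

## 2 Preliminaries

Arithmetic on capacities takes unit time. A hypergraph is *uncapacitated* if all capacities are $1$; parallel edges are allowed. We assume $p\ge n$, which holds if no vertex is isolated (otherwise read $n+p$ for $p$). We discard all edges that have capacity zero or fewer than two vertices. We write $A+v$ for $A\cup\{v\}$, and $c(v)$, $\delta(v)$ for $c(\{v\})$, $\delta(\{v\})$.

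Contracting a vertex set $A$ of a hypergraph $G$ gives $G/A$. We keep parallel edges, so an uncapacitated hypergraph stays uncapacitated. Cuts of a contraction are identified with the corresponding cuts of the original hypergraph. Any contraction of $H$ can be built in $O(p)$ time.

Throughout, $\lambda$ is the mincut value of the *input* $H$. A *$\lambda$-cut* of a contraction of $H$ is a cut of capacity $\lambda$; there may be none. A cut is *non-trivial* if both sides have at least two vertices, and a *split* is a non-trivial $\lambda$-cut. Two cuts $X,Y$ *cross* if their four *corners* $X\cap Y$, $X-Y$, $Y-X$ and $V-(X\cup Y)$ are non-empty.

**Lemma 2.1.** *If two $\lambda$-cuts cross, then their four corners and their union are $\lambda$-cuts.*

*Proof.* Submodularity gives $c(X\cap Y)+c(X\cup Y)\le 2\lambda$, and each term is at least $\lambda$. Complementing $X$, $Y$ or both gives the other corners. ∎

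**Cactus and hypercactus:** A *cactus* is a connected graph in which no edge lies on two cycles. Let $v$ be a vertex of degree $d\ge3$ whose edges all have size two. To *insert a hyperedge* at $v$, replace it by $d$ new vertices, one on each of its edges, and add a hyperedge consisting of these vertices. A *hypercactus* is obtained from a cactus by such insertions.

A *hypercactus representation* of $H$ is a capacitated hypercactus $H^*$ of size $O(n)$, with a map $\phi:V\to V(H^*)$, such that the mincuts of $H$ are exactly the sets $\phi^{-1}(U)$ for mincuts $U$ of $H^*$. We state this with preimages because $\phi$ need not be onto.

If $H$ is disconnected, its mincuts are the cuts that are unions of components. They are represented, with unit capacities, by a star with one leaf per component, in which a hyperedge is inserted at the center if there are at least three leaves. If $n=2$, a single edge suffices. From now on $H$ is connected and $n\ge3$, so $\lambda>0$.

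### 2.1 Vertex orderings for hypergraphs

Fix an ordering $v_1,\dots,v_n$ of the vertices. For $v\in\{v_i,\dots,v_n\}$, define:

- $d_i(v)$, the total capacity of the edges containing $v$ in which *some* other vertex precedes $v_i$;
- $w_i(v)$, the total capacity of the edges containing $v$ in which *every* other vertex precedes $v_i$.

The ordering is an *MA-ordering* if each $v_i$ maximizes $d_i$ over $\{v_i,\dots,v_n\}$. It is *tight* if each $v_i$ maximizes $w_i$ over this set.

Both kinds are computed greedily from any chosen $v_1$. An edge increases keys only when its first vertex is chosen (for $d_i$), or when just one of its vertices remains unchosen (for $w_i$). So there are at most $p$ key increases and $n$ extractions of a maximum. In a Fibonacci heap [9] these cost amortized $O(1)$ and $O(\log n)$ time respectively, for a total of $O(p+n\log n)$. With unit capacities, buckets indexed by key give $O(p)$ time. The space is $O(p)$.

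## 3 Sparsification

This section is needed only for the $O(p+\lambda n^2)$ bound. The construction and the statement are from [2].

Let $H$ be uncapacitated and fix an MA-ordering. The *head* of an edge is its first vertex. For each vertex $v$, list the edges that contain $v$ and have another head, in the order of their heads. Bucket sorting produces all lists in $O(p)$ time.

Form $H_k$ by removing each $v$ from all but the first $k$ edges on its list, and discarding edges reduced to their head. At most $kn$ incidences of non-heads remain, and every remaining edge has one. Hence, for $k\ge1$, the hypergraph $H_k$ has sum of degrees at most $\min(p,2kn)$ and can be built from the lists in $O(kn)$ time.

**Theorem 3.1.** *Every cut $X$ satisfies $\min(k,|\delta_H(X)|)\le|\delta_{H_k}(X)|\le|\delta_H(X)|$.*

*Proof.* The upper bound is clear, and so is the lower bound if every edge of $\delta_H(X)$ is still cut in $H_k$. Otherwise some edge, with head $v_\ell$ say, has lost a vertex $u$ that $X$ separates from $v_\ell$.

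Put $\kappa_i(v)=\min(k,d_i(v))$. This counts the edges that retain $v$ and whose head precedes $v_i$. The vertex $v_i$ maximizes $\kappa_i$, and $\kappa_{\ell+1}(u)=k$.

Divide $v_1,\dots,v_\ell$ into maximal runs of consecutive vertices on the same side of $X$. Let the runs start at $1=i_0<\dots<i_{q-1}$, and put $u_j=v_{i_j}$ for $j<q$. Also put $i_q=\ell+1$ and $u_q=u$. For $1\le j\le q$, the number of edges that retain $u_j$ and have their head in the run starting at $u_{j-1}$ is
$$\kappa_{i_j}(u_j)-\kappa_{i_{j-1}}(u_j)\ \ge\ \kappa_{i_j}(u_j)-\kappa_{i_{j-1}}(u_{j-1}).$$
All these edges are cut in $H_k$, and none is counted twice. The right-hand sides sum to $\kappa_{\ell+1}(u)-\kappa_1(v_1)=k$. ∎

## 4 Safe pairs and Hypercactus Representation

In this section $G$ is a contraction of $H$. A cut of $G$ is *safe* if it is a $\lambda$-cut or if no $\lambda$-cut of $G$ crosses it. A *safe pair* is a safe cut with two vertices.

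### 4.1 An efficient oracle for safe cuts

Let $v_1,\dots,v_N$ be a tight ordering of $G$, where $N\ge2$, and put $s=v_{N-1}$ and $t=v_N$. Let $b$ be the largest index with $w_b(v_b)=0$. It exists because $w_1=0$, and $b<N$ because $w_N(t)=c(t)>0$. Put $C=\{v_b,\dots,v_N\}$.

For $i>b$ we have $w_i(v_i)>0$, so $v_i$ is the last vertex of some edge. Among the second-last vertices of such edges, let $\pi(v_i)$ be the earliest. Since $w_b(v_i)\le w_b(v_b)=0$, we have $\pi(v_i)\in C$. The pairs $\{v_i,\pi(v_i)\}$ therefore form a tree $R$ on $C$, and this tree contains $s$ and $t$.

**Lemma 4.1.** *Every cut $X$ that separates $s$ from $t$ has $c(X)\ge c(t)$. If equality holds, then*

*(i) every edge of $\delta(X)$ meets both $C\cap X$ and $C-X$, and*

*(ii) $X$ cuts exactly one edge of $R$.*

*Proof.* Divide $v_b,\dots,v_N$ into maximal runs on the same side of $X$. Let the runs start at $b=i_0<\dots<i_q=N$, and put $u_j=v_{i_j}$. For $1\le j\le q$, let $F_j$ be the set of edges whose last vertex is $u_j$ and whose second-last vertex is in the run starting at $u_{j-1}$. The sets $F_j$ are disjoint subsets of $\delta(X)$, and the capacity of $F_j$ is
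$$w_{i_j}(u_j)-w_{i_{j-1}}(u_j)\ \ge\ w_{i_j}(u_j)-w_{i_{j-1}}(u_{j-1}).\tag{1}$$
Summing over $j$ gives $c(X)\ge w_N(t)-w_b(v_b)=c(t)$.

Suppose $c(X)=c(t)$. Then $\delta(X)=\bigcup_j F_j$, which proves (i), and (1) holds with equality for every $j$.

Let $X$ separate a vertex $v$ from $\pi(v)$. The edge that defines $\pi(v)$ lies in some $F_j$. So $v=u_j$, and $\pi(v)$ does not precede $u_{j-1}$. As $\pi(v)$ was chosen earliest, $w_{i_{j-1}}(u_j)=0$. Equality in (1) gives $w_{i_{j-1}}(u_{j-1})=0$, and the choice of $b$ forces $j=1$. Thus $X$ cuts no edge of $R$ other than $\{u_1,\pi(u_1)\}$. It cuts at least one, since it separates $s$ from $t$. ∎

The inequality gives $\lambda(G)=\min\{c(t),\lambda(G/\{s,t\})\}$, where a one-vertex hypergraph has value $\infty$. So $n-1$ tight orderings suffice to compute $\lambda$, as in [12]. We assume from now on that $\lambda$ is known.

**Lemma 4.2.** *Let $G$ have at least four vertices, and let $r$ be one of them. With one tight ordering and $O(p)$ further time and space, one can find a non-trivial safe cut that does not contain $r$.*

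*Proof.* Take a tight ordering with $v_1=r$. Number the edges of the $s$-$t$ path in $R$ from $1$ to $h$, starting at $s$. Let $T_i$ be the vertex set of the component of $t$ when edge $i$ is removed from $R$, so that $T_1\supset\dots\supset T_h$. Define the following cuts of $G$:

- $S_i$ is the set of vertices reachable from $s$ by edges disjoint from $T_i$;
- $Z$ is the set of vertices reachable from $t$ by edges not containing $s$.

If one of $S_1,\dots,S_h,Z$ is a split, return its side that avoids $r$. Otherwise return $\{s,t\}$.

*Correctness.* Splits are safe. So suppose that none of these cuts is a split and that a $\lambda$-cut $X$ crosses $\{s,t\}$. We must show that $\{s,t\}$ is a $\lambda$-cut. The cut $X$ is non-trivial, and we may assume $s\in X$.

Since $c(X)=\lambda\le c(t)$, equality holds in Lemma 4.1. By (ii), $C-X=T_i$ for some $i$. By (i), every edge of $\delta(X)$ meets $T_i$, so $S_i\subseteq X$. Every edge of $\delta(S_i)$ meets both $S_i$ and $T_i$, so $\delta(S_i)\subseteq\delta(X)$. As $c(X)=\lambda$, these two edge sets are equal. Thus $S_i$ is a $\lambda$-cut inside $X$. It is not a split, so $S_i=\{s\}$ and $\delta(X)=\delta(s)$.

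It follows that $Z\subseteq V(G)-X$. Also $\delta(Z)\subseteq\delta(s)$, so $Z$ is a $\lambda$-cut. It is not a split either, so $Z=\{t\}$. Hence $\delta(\{s,t\})\subseteq\delta(s)\cup\delta(t)=\delta(s)$, and $\{s,t\}$ is a $\lambda$-cut.

*Running time.* A traversal of $R$ finds, for every vertex, the number of sets $T_i$ that contain it. An edge is disjoint from $T_i$ exactly when $i$ exceeds the largest such number among its vertices. Bucket the edges by this maximum and run a single search from $s$ in stages $1,\dots,h$. Stage $i$ resumes the search from those newly usable edges that contain a reached vertex. Each incidence is examined $O(1)$ times.

Let $\sigma(v)$ be the stage in which $v$ is reached, or $h+1$ if it is never reached. Then $S_i=\{v:\sigma(v)\le i\}$, and $e\in\delta(S_i)$ exactly when $\min_{v\in e}\sigma(v)\le i<\max_{v\in e}\sigma(v)$. Prefix sums now give all $|S_i|$ and $c(S_i)$ in $O(p)$ time. A second search finds $Z$. ∎

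### 4.2 Computing a sequence of safe pairs

If the oracle returns more than two vertices, we continue inside the set it returns.

**Lemma 4.3.** *Let $X$ be safe in $G$, and let $Y\subsetneq X$ be safe in $G'=G/(V(G)-X)$. Then $Y$ is safe in $G$.*

*Proof.* Suppose a $\lambda$-cut $U$ of $G$ crosses $Y$. It suffices to find a $\lambda$-cut contained in $X$ that crosses $Y$. Such a cut also crosses $Y$ in $G'$, which forces $c(Y)=\lambda$.

Both sides of $U$ meet $Y$, and hence $X$. If $U$ does not cross $X$, then one of its sides is contained in $X$, and we are done. If $U$ crosses $X$, then $X$ is a $\lambda$-cut because it is safe. By Lemma 2.1, so are $X\cap U$ and $X-U$. One of these two contains a vertex of $X-Y$, and that one crosses $Y$. ∎

The following procedure contracts a safe cut $X$ with $|X|\ge2$ to a single vertex. It acts on a global hypergraph $G$, initially $H$. Each contraction also updates the sets held by pending calls.

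```
Shrink(X):
    while |X| ≥ 3:
        Y ← the cut given by Lemma 4.2 for G/(V(G) − X),
            with r the contracted vertex
        Shrink(Y)
    record the two vertices of X and contract them in G
```

**Lemma 4.4.** *With $O(n)$ tight orderings, $O(np)$ further time and $O(p)$ space, one can find contractions $H=G_n,G_{n-1},\dots,G_2$ such that each $G_{i-1}$ is obtained by contracting a safe pair of $G_i$.*

*Proof.* Call Shrink$(V-r)$ for any vertex $r$. No cut crosses $V-r$, so it is safe. By Lemma 4.3 every recursive call receives a safe cut, and contractions inside a safe cut leave it safe. Since $2\le|Y|\le|X|-1$, the recursion terminates and each loop ends with $|X|=2$. So every recorded pair is safe.

Each call ends with exactly one contraction, so there are $n-2$ calls. Each use of the oracle starts a new call, which gives the time bound.

The sets of the pending calls are nested. To store them, it suffices to record how many of them contain each vertex. The hypergraph given to the oracle is discarded as soon as the oracle returns. The output is stored as the forest of recorded contractions, which has size $O(n)$ and from which any $G_i$ can be rebuilt in $O(p)$ time. ∎

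### 4.3 Uncontracting a safe pair

Consider a tree whose leaves are the vertices of $G$ and whose internal nodes have degree at least three. The *branches* of an internal node are the leaf sets of the components left by its removal. Each internal node carries a cyclic order of its branches and is labeled *cyclic* or *free*. Nodes of degree three are always cyclic.

A free node *displays* every cut that is a union of its branches. A cyclic node displays every cut that is a union of consecutive branches. The tree is a *display tree* for $G$ if

- **(a)** every $\lambda$-cut of $G$ is displayed by some node, and
- **(b)** every cut displayed by a node of degree at least four is a $\lambda$-cut.

A star with three leaves is a display tree for $G_3$.

Let $\{s,t\}$ be a safe pair of $G$, and let $D$ be a display tree for $G/\{s,t\}$. Let $z$ be the contracted vertex and $a$ its neighbor in $D$. Write the branches of $a$ in cyclic order as $\{z\},B_1,\dots,B_k$, where $k\ge2$. We evaluate two cuts of $G$ and update $D$ as follows.

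| $c(B_1+s)$ | $c(B_k+s)$ | Update |
|---|---|---|
| $>\lambda$ | $>\lambda$ | Make $z$ a cyclic node with new leaves $s$ and $t$. |
| $=\lambda$ | $>\lambda$ | Replace $z$ by two leaves at $a$, in the order $t,s,B_1,\dots,B_k$. |
| $>\lambda$ | $=\lambda$ | Replace $z$ by two leaves at $a$, in the order $s,t,B_1,\dots,B_k$. |
| $=\lambda$ | $=\lambda$ | Replace $z$ by leaves $s,t$ at $a$, and label $a$ free. |

**Lemma 4.5.** *The updated tree is a display tree for $G$.*

*Proof.* Put $W=V(G)-\{s,t\}$ and
$$\mathcal A=\{A:\ \emptyset\ne A\subsetneq W,\ c(A+s)=\lambda\}.$$
Up to complementation, every $\lambda$-cut of $G$ is a $\lambda$-cut of $G/\{s,t\}$, or one of $\{s\}$ and $\{t\}$, or a set $A+s$ with $A\in\mathcal A$. Each update displays $\{s\}$, $\{t\}$ and everything displayed before. If $\mathcal A=\emptyset$, the first row applies, and (a) and (b) hold.

Assume $\mathcal A\ne\emptyset$. For $A\in\mathcal A$ the cut $A+s$ crosses the safe pair $\{s,t\}$, so this pair is a $\lambda$-cut. By Lemma 2.1,
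$$\{s\},\ \{t\},\ A\ \text{ and }\ W-A\ \text{ are $\lambda$-cuts, for every }A\in\mathcal A.\tag{2}$$

Let $\mathcal B$ be the family of sets $A\subset W$ such that $a$ displays both $A$ and $W-A$ in $D$. If $a$ is free, $\mathcal B$ consists of all non-empty proper unions of $B_1,\dots,B_k$. If $a$ is cyclic, it consists of the *prefixes* $B_1\cup\dots\cup B_i$ and the *suffixes* $B_{i+1}\cup\dots\cup B_k$, for $1\le i<k$.

*Claim 1: $\mathcal A\subseteq\mathcal B$.* A subset of $W$ displayed by a node other than $a$ lies within one $B_j$. So for $A\in\mathcal A$, by (2) and (a), each of $A$ and $W-A$ is either displayed by $a$ or properly contained in some $B_j$. If one of them were properly contained in $B_j$, the other would contain part but not all of $B_j$, together with another branch. It would then satisfy neither alternative. Hence $a$ displays both.

*Claim 2: If $A\in\mathcal A$ and $A'\in\mathcal B$ are comparable under inclusion, then $A'\in\mathcal A$.* Both $A'$ and $W-A'$ are $\lambda$-cuts. For $k\ge3$ this is (b). For $k=2$ it follows from (2), since then $\mathcal B=\{A,W-A\}$. If $A\subsetneq A'$, then $A+s$ crosses $A'$, and their union is $A'+s$. If $A'\subsetneq A$, then $A+s$ crosses $W-A'$, and $A'+s$ is a corner. In both cases Lemma 2.1 proves the claim.

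These claims determine $\mathcal A$.

**Case 1: $a$ is free in $D$.** Here $k\ge3$. Every member of $\mathcal B$ contains some $B_i$, and any two branches $B_i,B_j$ lie in the member $B_i\cup B_j$. Claim 2 therefore gives $\mathcal A=\mathcal B$, and the fourth row applies.

**Case 2: $a$ is cyclic in $D$.** The prefixes form a chain, and so do the suffixes. By the claims, $\mathcal A$ consists of all prefixes, of all suffixes, or of both. The second, third or fourth row applies, respectively.

In the last situation $k=2$. Otherwise, Lemma 2.1 applied to $B_1+s$ and $B_k+s$ would put $B_1\cup B_k$ in $\mathcal A$, although it is neither a prefix nor a suffix. So $a$ had degree three and already displayed every cut that is a union of its branches.

In each case, the cuts newly displayed by $a$ are exactly $\{s\}$, $\{t\}$, the sets $A+s$ with $A\in\mathcal A$, and their complements. By (2) these are all $\lambda$-cuts. The other nodes display the same cuts as before. This proves (a) and (b). ∎

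### 4.4 Hypercactus representation

**Lemma 4.6.** *A display tree for $H$ can be converted into a hypercactus representation in $O(np)$ time and $O(p)$ space.*

*Proof.* Call a node of the display tree *large* if its degree is at least four. Each of the $O(n)$ tree edges defines a cut of $H$, which we evaluate in $O(p)$ time. Give the tree edge capacity $1$ if this cut is a mincut, and contract it otherwise. By (b), no edge at a large node is contracted.

Replace each large cyclic node by a cycle whose edges have capacity $1/2$. The cycle has one vertex for each incident tree edge, in the given order. Then insert a hyperedge of capacity $1$ at each large free node. The result is a hypercactus $H^*$ of size $O(n)$. Let $\phi(v)$ be the vertex of $H^*$ that the leaf $v$ has become.

Every cut of $H^*$ has capacity at least $1$. Equality holds exactly when the edges it cuts are a single tree edge, two edges of one cycle, or a single inserted hyperedge. The preimages of these cuts are the mincuts defined by tree edges and the cuts displayed by large nodes.

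By (b), all of these are mincuts of $H$. By (a), every mincut of $H$ is among them, since a node of degree three displays only the cuts defined by its edges. In particular $H^*$ has a cut of capacity $1$, so the cuts just described are its mincuts. ∎

*Proof of Theorem 1.1.* Compute $\lambda$ as in Section 4.1, and then the contractions of Lemma 4.4. Start with the star for $G_3$, and apply Lemma 4.5 to obtain display trees for $G_4,\dots,G_n=H$ in turn. Each step lists two branches and evaluates two cuts, in $O(p)$ time and space. Finish with Lemma 4.6.

In total we use $O(n)$ tight orderings, $O(np)$ further time and $O(p)$ space. By Section 2.1, the running time is $O(np+n^2\log n)$, and it is $O(np)$ for unit capacities.

For the remaining bound, let $H$ be uncapacitated and build the lists of Section 3 in $O(p)$ time. For $k=1,2,4,\dots$, compute $\lambda(H_k)$ in $O(kn^2)$ time, and stop when $\lambda(H_k)<k$. By Theorem 3.1 this happens at the first $k>\lambda$, so $k\le2\lambda$. For this $k$, the same theorem shows that $H_k$ and $H$ have the same mincuts. Apply the algorithm above to $H_k$. The total time is $O(p+\lambda n^2)$, and the space is still $O(p)$. ∎

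**Remark.** If $H$ is a connected graph, then $H^*$ is a cactus. Indeed, a free node would give a partition of $V$ into four parts such that every part, and every union of two parts, is a mincut. Any two parts would then be joined by capacity $\lambda/2$. Each part would have capacity $3\lambda/2$, a contradiction.

## 5 Concluding Remarks

Lemmas 4.3 and 4.5 use nothing about $\lambda$-cuts except Lemma 2.1 and closure under complementation. They therefore hold for the minimum cuts of any symmetric submodular function. The oracle, on the other hand, works directly with the edges of the hypergraph. It would be interesting to know whether Lemma 4.1 has an analogue for symmetric submodular functions that gives an equally elementary proof of the cubic bound in [18].
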